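# Thermal Nieh–Yan response of QED and QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that massless QED and QCD, minimally coupled to static torsion, have a non-zero thermal Nieh–Yan (NY) term. Its coefficient is given exactly by the momentum slope of the static topological charge correlator. We compute it through order $g^6$ for any simple gauge group, massless Dirac fermion content and chemical potentials, and through order $e^7$ in QED, where the leading term is $\alpha^2T^2/6\pi^2$ for one flavor. The result has no adjustable parameter and is not a chiral vortical effect. It originates in the ordinary axial anomaly. A breakdown of Hodge duality between fermion bilinears can produce a thermal NY term only if the theory has a scalar operator of dimension at most two.

## Introduction

Torsion couples to the spin of fermions. It describes dislocations in solids and textures in superfluids [1], and it is the source for the spin current in relativistic hydrodynamics [2]. A long-standing question is whether the divergence of the axial current contains the NY density $\mathcal N$ [3,4], defined by

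$$T^a\wedge T_a-R_{ab}\wedge e^a\wedge e^b=\mathcal N\,d^4x .$$

Such a term needs a coefficient of mass dimension two. In vacuum it can be removed by a counterterm [5], but a coefficient proportional to $T^2$ cannot. A term of this kind was proposed for Weyl materials [6]. Ferreiros and Landsteiner then derived Kubo formulas for the torsional response, found that it vanishes for free fermions, and attributed the earlier results to the chiral vortical effect [7]; see also [8].

Hoyos, Jokela and Peñín [9] obtained a $T^2$ term distinct from the chiral vortical effect in a bottom-up holographic model. There the axial current is conserved, while the Hodge dual of the three-form bilinear is not. The coefficient is expressed through bulk couplings, and they called for a calculation in field theory.

In this Letter we carry out that calculation in gauge theories with massless fermions. Let $\mathcal K^\mu$ be the Hodge dual of the three-form bilinear. For weak, static, slowly varying torsion we find

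$$\partial_\mu\langle\mathcal K^\mu\rangle=-\frac{c_{\rm NY}}4\,\mathcal N,\qquad c_{\rm NY}=\frac{d_A\,t_F^2\,\alpha^2}{6\pi^2}\,T^2\,\big[1+O(g)\big]. \tag{1}$$

Here $\alpha=g^2/4\pi$, $d_A$ is the number of gauge bosons, and $t_F=\sum_f t_f$ is the sum of the Dynkin indices of the Dirac fermions. Each $t_f$ is positive for a charged fermion, so no choice of matter content cancels the effect. The higher orders are given in Eqs. (14) and (17).

Several ingredients have precedents. The anomaly is known to correct the chiral vortical coefficient [10], and in vacuum it relates the singlet axial channel to the slope of the topological susceptibility [11]. Our one-loop step is the thermodynamics of a free gauge field with a spacelike Chern–Simons term [12]. The unresummed two-loop topological correlator was reduced to master integrals and studied at large momentum in [13], and we use it as a check. To our knowledge, neither the resulting NY term nor the screened small-momentum expansion that determines it has been obtained before.

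## Ward identities for fermion bilinears

Minimally coupled fermions see only the totally antisymmetric part of the torsion, through $\bar\psi\gamma^{[\mu}\gamma^\nu\gamma^{\rho]}\psi$. The coupling can be written as

$$\delta\mathcal L=b_\mu\mathcal K^\mu,\qquad b^\mu=\tfrac18\epsilon^{\mu\nu\rho\sigma}T_{\nu\rho\sigma},\qquad \mathcal N=4\,\partial_\mu b^\mu ,$$

where $\mathcal K^\mu$ is Hermitian and classically equal to the singlet axial current.

A static longitudinal field $\mathbf b$ changes the free energy by $\frac12\int_{\mathbf k}\Pi_L(k)|\mathbf b_{\mathbf k}|^2$. Hence $\nabla\cdot\langle\boldsymbol{\mathcal K}\rangle=-\Pi_L\nabla\cdot\mathbf b$, and

$$c_{\rm NY}=\Pi_L(k\to0).$$

No other static perturbation of the geometry contributes to this divergence at linear order. Transverse $\mathbf b$ is excluded by rotations, $b_0$ by time reversal, and metric perturbations, including vorticity, by parity. A counterterm $b_\mu b^\mu$ shifts $c_{\rm NY}$ by a state-independent constant, which we drop.

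### Conserved currents

Suppose first that $\mathcal K^\mu$ is conserved at $b=0$, as in [9] or for free massless fermions. In a renormalizable theory the quantum action principle [14] states, to all orders, that the breaking of a Ward identity is a local operator whose dimension is bounded by power counting. To first order in $b$,

$$\partial_\mu\mathcal K^\mu=O_3^\nu\,b_\nu+O_2^{\mu\nu}\,\partial_\mu b_\nu+\text{higher derivatives of }b ,$$

where $O_n$ is gauge invariant, has dimension at most $n$, and has state-independent coefficients. In a homogeneous isotropic state this gives

$$c_{\rm NY}=-\tfrac13\delta_{ij}\langle O_2^{ij}\rangle . \tag{2}$$

With only fermions and gauge fields, the candidates for $O_2$ are the identity and Abelian field strengths. The latter have no rotation-invariant component. Thus $c_{\rm NY}$ is independent of the state, however the bilinears are regularized.

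The pattern found in [9] therefore requires a non-trivial scalar operator of dimension at most two. For example, take free fermions and a free scalar with the non-minimal coupling $-\frac12\xi\varphi^2b_\mu b^\mu$ [15]. Then $\mathcal K^\mu$ differs from the conserved axial current by $-\xi\varphi^2b^\mu$, and $c_{\rm NY}=\xi T^2/12$ with $\xi$ arbitrary.

### Anomalous currents

With dynamical gauge fields $\mathcal K^\mu$ is not conserved, and Eq. (2) does not apply. The anomaly is $4t_F\,q$, where in Euclidean signature

$$q=\frac{g^2}{64\pi^2}\epsilon_{\mu\nu\rho\sigma}F^a_{\mu\nu}F^a_{\rho\sigma}.$$

We normalize $\mathcal K^\mu$ so that the anomaly equation holds with $q$ renormalized in the $\overline{\rm MS}$ scheme [16]. Another normalization would multiply $c_{\rm NY}$ by a state-independent factor $1+O(g^2)$.

A longitudinal field $\mathbf b=\nabla\eta$ is removed by a chiral rotation, which leaves the term $i\theta q$ with $\theta=\pm4t_F\eta$. It follows that $k^2\Pi_L=16t_F^2\chi(k)$, and so

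$$c_{\rm NY}=16\,t_F^2\lim_{k\to0}\frac{\chi(k)}{k^2},\qquad \chi(k)=\int_0^{1/T}\!d\tau\!\int d^3x\,e^{-i\mathbf k\cdot\mathbf x}\langle q(x)q(0)\rangle . \tag{3}$$

This holds at any coupling, with the contact terms in $\chi$ defined by differentiating with respect to $\theta$.

## Chern–Simons formulation

### Action

Take $\theta=\theta(x^3)$ and integrate by parts. The Euclidean Lagrangian acquires the term

$$\frac i2H_{\mu\nu\rho}\Big(A^a_\mu\partial_\nu A^a_\rho+\frac g3f^{abc}A^a_\mu A^b_\nu A^c_\rho\Big),\qquad H_{012}=\kappa=\frac{g^2t_F}{2\pi^2}\,b_3 ,$$

where $H$ is antisymmetric and has no other independent components. The sign of $\kappa$ is irrelevant. For $k\to0$ we take $H$ constant and write the free energy density at order $\kappa^2$ as $\frac12\kappa^2d_A\sigma$. Then

$$c_{\rm NY}=d_A\Big(\frac{g^2t_F}{2\pi^2}\Big)^2\sigma . \tag{4}$$

We work in $d=3-2\epsilon$ spatial dimensions. The bare operator $g_B^2F\tilde F$ is finite up to an $O(g^4)$ mixing with $\partial_\mu\mathcal K^\mu$ [16], which first affects $c_{\rm NY}$ at order $g^8$. To our accuracy, therefore,

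$$\kappa_B=Z\kappa,\qquad Z=1-\frac{\beta_0a}\epsilon,\qquad a=\frac{g^2}{16\pi^2},\qquad \beta_0=\frac{11}3C_A-\frac43t_F ,$$

with $C_A$ the adjoint Casimir.

### Diagrams

In Feynman gauge the propagator is $D=(P^2+M)^{-1}$, with $M_{\mu\nu}=H_{\mu\nu\rho}P_\rho$. The cubic vertex is $-igf^{abc}(V-H)_{\mu\nu\rho}$, where $V_{\mu\nu\rho}=\delta_{\mu\nu}(P-Q)_\rho+\text{cyclic}$. For $P+Q+R=0$ define

$$x=P^2,\quad y=Q^2,\quad z=R^2,\qquad h_{PQ}=P_\mu H_{\mu\alpha\beta}Q_\nu H_{\nu\alpha\beta},\qquad u_\mu=H_{\mu\alpha\beta}P_\alpha Q_\beta .$$

We write $\oint$ for sum-integrals. The one-loop free energy is $\frac14d_A\oint h_{PP}/x^2$.

The gluon sunset is $-\frac1{12}g^2C_Ad_A\oint(V-H)\,DDD\,(V+H)$. The contractions needed to expand it are

$$V_{\mu\nu\rho}H_{\mu'\nu\rho}=3M_{\mu'\mu}(P),\qquad V_{\mu\nu\rho}M_{\mu\mu'}(P)M_{\nu\nu'}(Q)V_{\mu'\nu'\rho}=(P-Q)^2h_{PQ}-16u^2 .$$

Diagrams with both factors of $M$ on one line sum to $\frac12d_A\oint{\rm tr}(\Pi M^2)/x^3$, where $\Pi$ is the one-loop self-energy, Eq. (S1). The quartic vertex with one $M$ on each line vanishes by $P\to-P$.

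In units of $g^2C_Ad_A$ the pure-gauge integrands are

$$\begin{aligned}
&\text{(i) two }H\text{ vertices:}&&\frac{\kappa^2}{2xyz},\\
&\text{(ii) one }H\text{ vertex and one }M:&&-\frac{3h_{PP}}{2x^2yz},\\
&\text{(iii) }M\text{ on two lines:}&&\frac{16u^2-(P-Q)^2h_{PQ}}{4x^2y^2z},\\
&\text{(iv) }M^2\text{ on one line:}&&\frac{h_{PP}}{x^2yz}+(d-1)X,
\end{aligned}\tag{5}$$

with

$$X=\frac{u^2}{x^3yz}-\frac{h_{PP}}{2x^3y}.$$

Each fermion contributes only through the self-energy, giving

$$-g^2t_fd_A\oint\Big(4X+\frac{h_{PP}}{x^2yz}\Big), \tag{6}$$

where $Q$ and $R$ are fermionic.

## Free energy from dimensional reduction

Following [17], we separate hard momenta of order $T$ from static modes with momenta of the order of the Debye mass $m$,

$$m^2=g^2\Big[\frac{C_AT^2}3+\sum_ft_f\Big(\frac{T^2}3+\frac{\mu_f^2}{\pi^2}\Big)\Big].$$

The ratios $\mu_f/T$ are held fixed. In the Abelian theory we set $\mu_f=0$, so that the plasma is neutral.

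### Hard modes

In term (iii) substitute $(P-Q)^2=2x+2y-z$. The part proportional to $z$ is odd and drops out. Using the symmetries $P\leftrightarrow Q$ and $Q\leftrightarrow R$, the remaining $h_{PQ}$ terms become $h_{PP}/(2x^2yz)$. All terms of this form then cancel in (5), since $-\frac32+\frac12+1=0$.

Let $I_n=\oint(P^2)^{-n}$, let $\tilde I_n$ be its fermionic counterpart, and let $\mathcal S=\oint1/(xyz)$. Define also

$$\lambda=d(5-d),\qquad \rho=\frac{6-d}4-\frac{7-2d}\lambda .$$

For three bosonic lines, $\mathcal S$ and $\oint u^2/(x^2y^2z)$ both vanish. With $Q$ and $R$ fermionic,

$$\begin{aligned}
\oint X&=-\kappa^2\Big[\rho\,\tilde I_1I_2+\frac{7-2d}{2\lambda}\mathcal S\Big],\\
\oint\frac{h_{PP}}{x^2yz}&=2\kappa^2\Big[\mathcal S-\frac{d-2}\lambda\big((I_1-\tilde I_1)\tilde I_2+2\mathcal S\big)\Big].
\end{aligned}\tag{7}$$

The bosonic versions follow by removing the tildes. All of these statements are derived in the Supplemental Material. The hard contribution is therefore

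$$\begin{aligned}
\sigma_{\rm hard}={}&Z^2\,\frac{4-d}2I_1-2g^2C_A(d-1)\rho\,I_1I_2\\
&+2g^2\sum_ft_f\Big[4\rho\,\tilde I_1I_2+\frac{2(d-2)}\lambda(I_1-\tilde I_1)\tilde I_2+\Big(\frac6\lambda-2\Big)\mathcal S\Big].
\end{aligned}\tag{8}$$

At leading order $\sigma=T^2/24$, which together with Eq. (4) gives Eq. (1).

### Soft modes

The static modes are described by three-dimensional Yang–Mills theory with coupling $g^2T$ and an adjoint scalar $A_0$ of mass $m$. The Chern–Simons term reduces to $i\kappa A_0^aF^a_{12}$, so each $M$ joins a scalar line to a gluon line.

Now $x,y,z$ denote $p^2,q^2,r^2$. Define

$$\Delta_p=\frac1{p^2+m^2},\qquad J=\int\Delta_p,\qquad G=xy-(p\cdot q)^2 .$$

Angular averaging gives $h_{PQ}\to4\kappa^2\,p\cdot q/d$ and $u^2\to2\kappa^2G/[d(d-1)]$. The same diagrams as before yield

$$\sigma_{\rm soft}=\frac2dTJ+\frac{g^2C_AT^2}{d(d-1)}\,Y , \tag{9}$$

where $Y$ is the sum of

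$$\begin{aligned}
Y_{\rm i}&=d(d-1)\int\frac{\Delta_p}{yz},\\
Y_{\rm ii}&=-2(d-1)\int\Big[\frac{3\Delta_p}{yz}+\frac{2\,p\cdot(p-q)\,\Delta_p\Delta_q}{xz}\Big],\\
Y_{\rm iii}&=\int\frac{\Delta_p\Delta_q}{xy}\Big[8G\Big(\frac1z+\Delta_r\Big)-2(d-1)\frac{(p-q)^2\,p\cdot q}z\Big],\\
Y_{\rm iv}&=-2(d-1)\int\Big[\Delta_p^2\,\hat\Pi_{00}+\frac{\Delta_p}x\,\hat\Pi_T\Big].
\end{aligned}\tag{10}$$

In $Y_{\rm iii}$, half of the term $16u^2$ has a scalar on the third line. The static self-energies $\hat\Pi$, in units of $g^2C_AT$, are given in Eq. (S6).

Let $S_n$ be the three-dimensional sunset with $n$ lines of mass $m$ and the others massless. The reduction in the Supplemental Material gives

$$Y=\big[(d-3)^2-1\big]S_1+\big[2(d-3)^2+4\big]S_2+9S_3 . \tag{11}$$

Corrections to $m^2$ and to the other parameters of the static theory enter $c_{\rm NY}$ at order $g^7$ or higher. The non-perturbative magnetic scale enters later still. Integrating out $A_0$ leaves $\kappa^2F_{12}^2/2m^2$ with $\langle F_{12}^2\rangle\sim(g^2T)^3$, which contributes at order $g^8$.

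## Nieh–Yan term in QED and QCD

Let $\Lambda$ be the $\overline{\rm MS}$ scale, and define

$$L=\ln\frac\Lambda{4\pi T},\qquad z_1=\frac{\zeta'(-1)}{\zeta(-1)},\qquad \ell=2L+2+2z_1,\qquad \nu_f=\frac{\mu_f}{2\pi T}.$$

Expanding Eqs. (8) and (9) in $\epsilon$, with $\gamma$ Euler's constant, we obtain

$$\begin{aligned}
\frac{24\,\sigma_{\rm hard}}{T^2}={}&1+aC_A\Big[-12\Big(\frac1\epsilon+\ell\Big)-\frac{28}3(L+\gamma)-\frac{82}9\Big]\\
&+a\sum_ft_f\Big[r(\nu_f)-\frac{16}3L\Big],
\end{aligned}\tag{12}$$

$$\frac{24\,\sigma_{\rm soft}}{T^2}=-\frac{4m}{\pi T}+aC_A\Big[\frac{12}\epsilon+48\ln\frac\Lambda m+44-16\ln2-36\ln3\Big]. \tag{13}$$

The poles cancel. Our main result is

$$\boxed{\begin{aligned}
c_{\rm NY}=\frac{d_At_F^2\alpha^2T^2}{6\pi^2}\Big\{1-\frac{4m}{\pi T}+\frac\alpha{4\pi}\Big[&4\beta_0L+C_A\Big(48\ln\frac{4\pi T}m+r_A\Big)\\&+\sum_ft_f\,r(\nu_f)\Big]+O(g^3)\Big\}
\end{aligned}}\tag{14}$$

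where

$$r_A=\frac{98}9-\frac{28}3\gamma-24z_1-16\ln2-36\ln3\approx-92.78 . \tag{15}$$

With $w=\frac12-i\nu$, the fermionic function is

$$\begin{aligned}
r(\nu)={}&\frac{14}9+8\nu^2+8z_1-\frac{28}3(1+12\nu^2)\gamma-4(1+4\nu^2)\,{\rm Re}\,\psi(w)\\
&-192\,{\rm Re}\,\zeta'(-1,w)+192\,\nu\,{\rm Im}\ln\Gamma(w).
\end{aligned}\tag{16}$$

In particular $r(0)=\frac{14}9-\frac{16}3\gamma+16\ln2\approx9.567$. For QCD, $d_A=8$, $C_A=3$ and $t_F=N_f/2$, so the prefactor in (14) is $N_f^2\alpha_s^2T^2/3\pi^2$.

There are three checks on Eq. (14):

- The poles cancel between the separately computed hard and soft parts, and the fermionic poles cancel for every $\mu_f$.
- The term $4\beta_0L$ compensates the running of $\alpha^2$.
- The gluonic part of (8) agrees with the correlator of [13] for all $d$, as shown in the Supplemental Material.

In QED with $N_f$ fermions of unit charge, the static theory is free to the accuracy needed for one more order. With $m^2=N_fe^2T^2/3$,

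$$\begin{aligned}
c_{\rm NY}=\frac{N_f^2\alpha^2T^2}{6\pi^2}\Big\{&1-\frac{4m}{\pi T}+\frac{N_f\alpha}{4\pi}\Big[r(0)-\frac{16}3L\Big]\\
&+\frac{m\,\alpha}{\pi^2T}\Big[3+N_f\Big(\frac{20}3(L+\gamma+\ln4)-2\Big)\Big]+O(e^4)\Big\}.
\end{aligned}\tag{17}$$

For $N_f=1$, $\alpha=1/137$ and $\Lambda=4\pi T$, the terms in braces are $1-0.223+0.006+0.002$.

This response is not a chiral vortical effect. It occurs in a flat metric with the fluid at rest, and it is longitudinal. Its leading term also has no $\mu_f^2$ part, unlike the vortical coefficient. It corresponds to the coefficient $c_T^\perp$ of [7], whose vanishing is thus lifted at order $\alpha^2$.

The separation between spin and axial charge proposed in [9] survives in the following form. The currents $\sum_fx_f\bar\psi_f\gamma^\mu\gamma_5\psi_f$ with $\sum_fx_ft_f=0$ remain conserved, while the spin current obeys Eq. (1). No failure of the Clifford algebra relations is needed.

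Our results apply to static torsion, in linear response, with massless fermions. The series is well behaved in QED. In three-flavor QCD the Debye correction equals the leading term at $\alpha_s\approx0.03$, so Eq. (14) does not determine the sign at heavy-ion temperatures. There Eq. (3) still holds, and it expresses $c_{\rm NY}$ as a Euclidean quantity suited to the lattice.

# Supplemental Material

## Conventions

The Minkowski metric is mostly plus and $\epsilon^{0123}=1$. We have $t_f=\frac12$ for an $SU(N)$ fundamental. For $U(1)$ with unit charges, $t_f=1$, $d_A=1$ and $C_A=0$. The measure is

$$\oint_P=T\sum_{p_0}\Big(\frac{\Lambda^2e^\gamma}{4\pi}\Big)^\epsilon\int\frac{d^dp}{(2\pi)^d}.$$

Fermionic frequencies are $q_0=(2j+1)\pi T-i\mu_f$ and $r_0=-p_0-q_0$. Scaleless integrals vanish.

The standard one-loop self-energy in Feynman gauge is

$$\begin{aligned}
\Pi_{\mu\nu}&=g^2C_A\oint_Q\big[(d-1)t_{\mu\nu}-2n_{\mu\nu}\big]+g^2\sum_ft_f\oint_{Q\ \rm ferm.}\big[2n_{\mu\nu}-4t_{\mu\nu}\big],\\
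t_{\mu\nu}&=\frac{\delta_{\mu\nu}}y-\frac{(Q-R)_\mu(Q-R)_\nu}{2yz},\qquad n_{\mu\nu}=\frac{x\,\delta_{\mu\nu}-P_\mu P_\nu}{yz}.
\end{aligned}\tag{S1}$$

Term (iv) and Eq. (6) follow from ${\rm tr}\,M^2=-h_{PP}$, $MP=0$ and $(Q-R)M^2(Q-R)=-4u^2$.

## Properties of the hard sum-integrals

Two-loop sum-integrals are known to factorize [18]. We derive the cases needed here.

Let $\omega_{1,2,3}=p_0,q_0,r_0$, with Schwinger parameters $s_i$. Define $U=s_1s_2+s_2s_3+s_3s_1$ and $\mathcal E=\exp(-\sum_is_i\omega_i^2)$. Omitting the $\overline{\rm MS}$ factor, write

$$[\phi]=T^2\sum_\omega\int_{s_i\ge0}d^3s\;(4\pi)^{-d}\,U^{-d/2}\,\mathcal E\,\phi,\qquad\text{so that }[1]=\mathcal S .$$

We take $|\mu_f|<\pi T$ and continue analytically in $\mu_f$ and $d$.

Consider the operator $\Box=\sum_i\partial_i^2-2\sum_{i<j}\partial_i\partial_j$. Since $\sum_i\omega_i=0$, we have $\Box\mathcal E=0$. For $\phi$ homogeneous of degree $n$, Green's identity for $\mathcal E$ and $\phi U^\beta$ reads

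$$\begin{aligned}
&\int\mathcal E\,\big\{U^\beta\Box\phi-2\beta(2\beta+2n+1)\,\phi\,U^{\beta-1}\big\}\\
&\qquad=-\sum_{\rm cyclic}\int_{s_1=0}\mathcal E\,(s_2s_3)^\beta\,(\partial_1-\partial_2-\partial_3+2\omega_2\omega_3)\,\phi .
\end{aligned}$$

Each boundary term is a product of one-loop sum-integrals, and terms odd in a bosonic frequency vanish. Choosing $(\phi,\beta)=(1,1-\frac d2)$, $(s_1^2,-\frac d2)$ and $(s_2s_3,-\frac d2)$ gives, respectively,

$$\begin{aligned}
\mathcal S&=-\frac2{(d-2)(d-3)}\Big(\oint\frac{q_0}{Q^4}\Big)^2,\\
\lambda\,[s_1^2/U]&=4\tilde I_1I_2-2\mathcal S,\\
\lambda\,[s_2s_3/U]&=2(\tilde I_1-I_1)\tilde I_2+(\lambda-4)\mathcal S .
\end{aligned}\tag{S2}$$

For three bosonic lines, $\mathcal S=0$ and $[s_is_j/U]=0$ for $i\ne j$.

Next set $\mathcal A=(p_1q_2-p_2q_1)^2$ and $G=xy-(P\cdot Q)^2$. Spatial isotropy allows the replacements

$$u^2\to\kappa^2\Big(\frac2dG-(d-2)\mathcal A\Big),\qquad h_{PP}\to2\kappa^2\big(x-(d-2)p_1^2\big). \tag{S3}$$

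The Gaussian integrals give $\mathcal A\to1/(2U)$ and $p_1^2\to(s_2+s_3)/(2U)$. Therefore

$$\begin{aligned}
\oint\frac{\mathcal A}{x^3yz}&=\frac14[s_1^2/U]=\frac{\tilde I_1I_2-\mathcal S/2}\lambda,\\
\oint\frac{p_1^2}{x^2yz}&=\frac12\big(\mathcal S-[s_2s_3/U]\big)=\frac{(I_1-\tilde I_1)\tilde I_2+2\mathcal S}\lambda .
\end{aligned}\tag{S4}$$

The identity $4G=2(xy+yz+zx)-x^2-y^2-z^2$ gives

$$\oint\frac{4G}{x^3yz}=2\tilde I_1I_2-\mathcal S .$$

For bosons it also gives $\oint4G/(x^2y^2z)=2\mathcal S=0$, while $\oint\mathcal A/(x^2y^2z)=\frac12[s_1s_2/U]=0$. Together with $\oint p_1^2/x^{n+1}=I_n/2n$, these relations prove Eq. (7) and the one-loop term of Eq. (8).

**Comparison with [13].** That paper contracts two $\epsilon$ tensors in $d+1$ dimensions. Up to normalization, this adds to our result $(d-3)/3$ times the result for $H_{123}=\kappa$. For that component, Eq. (S3) is replaced by $u^2\to3\kappa^2\mathcal A$ and $h_{PP}\to6\kappa^2p_1^2$. The bare gluonic sum is then

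$$\frac{I_1}2\Big[1+g^2C_AI_2\Big(7-3d-\frac{16}\lambda\Big)\Big]. \tag{S5}$$

Now expand Eq. (3.2) of [13] to order $p^2$. The contributing master integrals are

$$\mathcal J_a=p^2I_1,\qquad \mathcal I_b=\mathcal I_c=p^2I_1I_2,\qquad \mathcal I_i-\mathcal I_a=\frac8\lambda\,p^2I_1I_2 .$$

The ratio of two-loop to one-loop terms is $-g^2C_AI_2\,[\,2(d-3)+(d-1)+16/\lambda\,]$, in agreement with (S5).

## Details on the soft integrals

Let $\mathcal B_{m_1m_2}(p)$ be the one-loop bubble with the indicated masses. The static self-energies are

$$\begin{aligned}
\hat\Pi_{00}&=J-2(x-m^2)\mathcal B_{m0},\\
(d-1)\hat\Pi_T&=-\frac{3d-2}2\,x\,\mathcal B_{00}+(d-2)J+\frac{x+4m^2}2\,\mathcal B_{mm}.
\end{aligned}\tag{S6}$$

Set $E=J^2/m^2$. Scaling in $m$ gives

$$m^2\!\int\Delta_p^2=\frac{2-d}2J,\qquad m^2\!\int\Delta_p^2\,\mathcal B_{m0}=\frac{3-d}2S_2 .$$

The first identity in (S2), before summing over frequencies and with $\omega=(0,m,-m)$, gives $(d-2)E=2(3-d)S_2$.

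The partial fraction $m^2\Delta_p/x=1/x-\Delta_p$ yields

$$\begin{aligned}
\int\frac{2\,p\cdot q\,\Delta_p\Delta_q}{xz}&=S_1-2S_2-E,\\
\int\frac{4G\,\Delta_p\Delta_q}{xyz}&=2S_1-2E,\\
\int\frac{4G\,\Delta_p\Delta_q\Delta_r}{xy}&=E-S_1+3S_3 .
\end{aligned}$$

The four terms in Eq. (10) then become

$$\begin{aligned}
Y_{\rm i}&=d(d-1)S_1,\\
Y_{\rm ii}&=-2(d-1)(2S_1+4S_2+E),\\
Y_{\rm iii}&=2S_1+6S_3-2E-4(d-1)(S_1-2S_2-E),\\
Y_{\rm iv}&=(3d-2)S_1+\big[2(d-1)^2-4\big]S_2+3S_3+2(d-2)E .
\end{aligned}$$

Their sum is Eq. (11). Equation (13) follows from the standard values [17]

$$J=-\frac m{4\pi}+O(\epsilon),\qquad 16\pi^2S_n=\frac1{4\epsilon}+\frac12+\ln\frac\Lambda{nm}+O(\epsilon).$$

## Details on renormalization

Abbreviate $n=1+12\nu^2$, $\Xi={\rm Re}\,\zeta'(-1,w)$, $\Psi={\rm Re}\,\psi(w)$ and $\Phi={\rm Im}\ln\Gamma(w)$. Performing the frequency sums with Hurwitz zeta functions gives

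$$\begin{aligned}
I_1&=\frac{T^2}{12}(1+\epsilon\ell), &16\pi^2I_2&=\frac1\epsilon+2L+2\gamma,\\
\tilde I_1&=-\frac{T^2}{24}\big[n+\epsilon\big(n(2L+2)+48\Xi\big)\big], &16\pi^2\tilde I_2&=\frac1\epsilon+2L-2\Psi,\\
16\pi^2\mathcal S&=-T^2\Big[\nu^2\Big(\frac1\epsilon+2+4L\Big)+4\nu\Phi\Big].
\end{aligned}$$

We also need $\lambda=6+2\epsilon$ and $\rho=\frac7{12}-\frac\epsilon9$, to first order in $\epsilon$.

In units of $aT^2/24$, the counterterm in Eq. (8) is $-2\beta_0(1/\epsilon+\ell+2)$. The gluonic term is

$$C_A\Big[-\frac{14}3\Big(\frac1\epsilon+\ell+2L+2\gamma\Big)+\frac{50}9\Big].$$

The three fermionic terms are $2t_f$ times

$$\begin{aligned}
&-\frac73\Big[\frac n\epsilon+n(4L+2+2\gamma)+48\Xi\Big]+\frac{4n}9,\\
&\frac13\Big[\frac{n+2}\epsilon+2\ell+n(2L+2)+48\Xi+2(n+2)(L-\Psi)\Big]-\frac79(n+2),\\
&2(n-1)\Big(\frac1\epsilon+\frac73+4L\Big)+96\nu\Phi .
\end{aligned}$$

Adding these contributions gives Eqs. (12) and (16).

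**The order $e^7$ term in QED.** Odd powers of $e$ come only from the static modes. Photon self-interactions, and corrections to the vertex $\kappa A_0F_{12}$, require light-by-light scattering and enter $c_{\rm NY}$ at order $e^8$ or higher. Thus

$$\sigma_{\rm soft}=\frac{2T}3\int_p\frac1{Z_B(Z_Ep^2+m_E^2)}=-\frac{T\,m_E}{6\pi Z_BZ_E^{3/2}} .$$

The $p^2$ terms of the static transverse and temporal self-energies in (S1) are $\frac43e^2N_f\tilde I_2$ and $\frac23(d-1)e^2N_f\tilde I_2$. After subtraction, with $L_f=2(L+\gamma+\ln4)$,

$$Z_B=1+\frac43aN_fL_f,\qquad Z_E=1+\frac43aN_f(L_f-1).$$

The two-loop self-energy at zero momentum is $m_E^2=m^2(1-6a)$ [19]. Hence

$$\frac{24\,\sigma_{\rm soft}}{T^2}=-\frac{4m}{\pi T}\Big[1-3a-aN_f\Big(\frac{10}3L_f-2\Big)\Big],$$

which with Eq. (12) gives Eq. (17). The logarithm cancels the running of $e^5$, as required.
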